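\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}
\newcommand{\En}{\mathcal{E}}
\begin{document}

\title{A solvable energy landscape model that gives the critical cooling speed for an arbitrary distribution of metastable states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether a melt ends as a crystal or as a glass depends on how fast it is cooled. This competition has been solved for a landscape with one metastable energy, in which every basin is one jump away from the crystal. Here it is solved for a landscape with an arbitrary distribution of metastable states, local moves and a nucleation barrier. It is proved that, in the thermodynamic limit, the system selects the level of largest statistical weight once all lifetimes are capped at the cooling time. This gives the glass transition temperature, the residual energy and the exact exponent of the minimal cooling speed. It also shows that the nose of the isothermal crystallization curve can overestimate this speed by an exponentially large factor. With two amorphous phases there may be no single critical speed, since slower cooling can replace the crystal by a glass.
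\end{abstract}

\maketitle

Almost any liquid becomes a glass if it is cooled fast enough, but the speed required is hard to predict \cite{Turnbull,Debenedetti}. It varies strongly with chemical composition \cite{Phillips}. In practice it is estimated from the shortest isothermal crystallization time, the nose of the time--temperature--transformation curve \cite{Uhlmann}. That estimate takes no account of the relaxation of the liquid, which at low temperature may be slower than nucleation \cite{Kauzmann,Cavagna,Schmelzer}. One would like a model in which both processes follow from the energy landscape, and in which their competition can be worked out exactly.

Several parts of this problem are understood. Trap models describe freezing in a broad distribution of basins \cite{Dyre,Monthus}, and aging at fixed temperature has been proved for the random energy model \cite{Derrida,Aging}. These models have no crystal. Landscapes with a funnel or an isolated ground state are familiar from protein folding at fixed temperature \cite{Bryngelson,Zwanzig,Pitard}. Naumis \cite{Naumis} obtained both crystallization and glass formation on cooling, by giving an exponential degeneracy to the two level system of Refs.~\cite{Huse,Langer}. His estimate of the minimal speed was later revised and extended \cite{Toledo1,Toledo2}, always for two levels. Those papers leave open the effects of a distribution of basins and of a more realistic connectivity. Here we include both, and we solve the resulting model in the thermodynamic limit.

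Let us first recall the two level result. There are $2^N$ metastable basins of equal energy, each separated from the crystal by a barrier $V$, and the crystal is stable below a temperature $T_c$. For the protocol $T=T_0/(1+Rt)$ and an attempt frequency $\Gamma_0$, the probability of missing the crystal at $T=0$ is, for large $N$ \cite{Toledo1},
\begin{equation}
p(0)\simeq\exp\left(-\frac{T_0\Gamma_0}{RV}\,e^{-V/T_c}\right). \label{two}
\end{equation}
In that model the liquid and the glass are the same level. The liquid has nothing to relax, and the energy of the glass cannot depend on $R$.

To go further, label the basins by $\sigma\in\{-1,1\}^N$ and allow only moves that change one entry. Such a move will be called an edge. The crystal is $\one=(1,\dots,1)$, and $m=N^{-1}\sum_i\sigma_i$ measures the crystalline order. Put $s=\ln2$ and
\[
K(m)=\tfrac{1+m}{2}\ln(1+m)+\tfrac{1-m}{2}\ln(1-m).
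\]
Layer $k$ consists of the basins with $m=m_k=2k/N-1$. Their number lies between $e^{N[s-K(m_k)]}/(N+1)$ and $e^{N[s-K(m_k)]}$. We write the energy of a basin as $E(\sigma)=-Na(\sigma)$ and call $a\ge0$ its depth.

The first ingredient is the distribution of metastable states. Fix $0<m_A<1$ and call a basin amorphous if $m\le m_A$. Amorphous depths are arbitrary numbers in $[0,a_{\max}]$, described by a complexity $s-I(a)$. Precisely, $I$ is lower semicontinuous and may be infinite, and the number $n(J)$ of amorphous basins with depth in $J$ obeys
\begin{equation}
n(J)\le e^{N(s-\min_JI)+o(N)}\ \ (J\text{ closed}),\qquad
n(J)\ge e^{N(s-\inf_JI)-o(N)}\ \ (J\text{ open}). \label{count}
\end{equation}
A level is a value of $a$ with $I(a)<\infty$. The levels may be discrete or continuous. Since almost all basins are amorphous, $\min I=0$.

The second ingredient is a funnel, formed by the basins with $m_A<m<1$. Their depth is $u(m)$, where $u$ is continuous, nondecreasing and zero for $m\le m_A$. The crystal has depth $\epsilon>\max\{a_{\max},u(1)\}$. With $\beta=1/T$, define the nucleation profile and its height,
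\begin{equation}
F(m)=K(m)-\beta u(m),\qquad B(\beta)=\max_{0\le m\le1}F(m).
\end{equation}
We assume a single barrier, so that $F$ is nondecreasing on $[0,m_*]$ and nonincreasing on $[m_*,1]$ for some $m_*(\beta)$. This holds, for example, if $u$ is a convex function of $K$ on $0\le m\le1$. Notice that $m_*\ge m_A$ and $B\ge K_A\equiv K(m_A)>0$. The parts of the funnel with $m\le m_*$ and $m>m_*$ will be called near and far.

The rate of the move $\sigma\to\sigma'$ is $\Gamma_0e^{-\beta[W-E(\sigma)]}$. The saddle energy $W$ of the edge can be any number in the range
\begin{equation}
\max\{E(\sigma),E(\sigma')\}\le W\le U\equiv-N\min\{u(m),u(m')\}, \label{saddle}
\end{equation}
subject to one condition. For $\delta>0$, divide the amorphous basins into $\delta$-valleys, the components connected by edges with $W<-\delta N$. We require that, for large $N$, no $\delta$-valley has more than $L=L(\delta)$ basins. By Eq.~(\ref{saddle}) and the continuity of $u$, every edge leaving a valley has $W\ge-\delta N$ when $N$ is large.

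Two standard dynamics meet this condition. For $W=U$ one has a trap model with $L=1$, and the depths can be arranged in any way, with any correlations. The lower limit in Eq.~(\ref{saddle}) is the Metropolis rule. It is admissible almost surely if the depths are independent and exceed $\delta$ with probability at most $e^{-c(\delta)N}$, with $c(\delta)>0$. Indeed, the expected number of connected sets of $L$ such basins is at most $2^N(LN)^Le^{-c(\delta)LN}$, which is summable in $N$ for $L>s/c(\delta)$.

Let us show that the model has a phase transition. Write $w(\sigma)=e^{\beta Na(\sigma)}\ge1$, let $w(S)$ be the total weight of a set $S$, and let $Z$ be the weight of all basins. From Eq.~(\ref{count}), the amorphous basins with depth in a closed set $J$ weigh at most $\exp\{N[s+\max_J(\beta a-I)]+o(N)\}$. From the shape of $F$,
\begin{equation}
w(\text{near})\le Ne^{N(s-K_A)},\qquad w(\text{far})\le Ne^{\beta Nu(1)}. \label{funnel}
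\end{equation}
The funnel is therefore negligible, and
\begin{equation}
N^{-1}\ln Z\to\max\{s+\lambda(\beta),\,\beta\epsilon\},\qquad\lambda(\beta)=\max_a[\beta a-I(a)]\ge0 .
\end{equation}
The slope of $\lambda$ is at most $a_{\max}<\epsilon$, so the two branches cross exactly once. There is a first order transition at the point $\beta_c=1/T_c$ where $\beta_c\epsilon=s+\lambda(\beta_c)$.

Now we cool the system, with either $T=T_0(1-Rt)$ or $T=T_0/(1+Rt)$. Since the barriers are extensive, we set
\begin{equation}
R=\Gamma_0e^{-\theta N},\qquad\theta>0 .
\end{equation}
Then $\Gamma_0\,dt=\rho(\beta)e^{\theta N}d\beta$, with $\rho=\beta_0/\beta^2$ or $\rho=1/\beta_0$. Any other positive, continuous and bounded $\rho$ gives the same results. The system starts in equilibrium at a temperature so high that $\beta_0<\beta_c$ and $\beta_0a_{\max}<\theta$.

Roughly, a level $a$ is found once in $e^{NI(a)}$ jumps and holds the system for a time $e^{\beta Na}$. The crystal is found once in $e^{NB}$ jumps and holds it for a time $e^{N(B+\beta\epsilon-s)}$. No visit can count for more than the cooling time, which suggests the capped exponents
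\begin{equation}
G(\beta,a)=\min\{\beta a,\theta\}-I(a),\qquad
\Lambda(\beta)=\max_aG(\beta,a),\qquad
X(\beta)=\min\{\beta\epsilon-s,\ \theta-B(\beta)\}. \label{cap}
\end{equation}
Here $\Lambda$ is continuous, nonnegative and nondecreasing, with slope at most $a_{\max}$. Call a level frozen if $\beta a\ge\theta$, and mobile otherwise. Let $\beta_g=1/T_g$ be the first $\beta>\beta_0$ at which a frozen level maximizes $G$, with $\beta_g=\infty$ if this never happens. That level is $a_g=\theta/\beta_g$, because a deeper one would have been a frozen maximizer earlier.

We will prove the following three statements, where ``likely'' means with probability tending to one as $N\to\infty$.
\begin{itemize}
\item[(i)] \emph{Liquid.} If $\beta<\beta_g$ and $X<\Lambda$ on $[\beta_0,\beta]$, then at $\beta$ the system is likely to be amorphous, with depth arbitrarily close to a maximizer of $G(\beta,\cdot)$.
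\item[(ii)] \emph{Crystal.} If $X(\beta_1)>\Lambda(\beta_1)$ for some $\beta_1\in[\beta_0,\beta_g)$, then at any $\beta>\beta_1$ the system is likely to be in the crystal. This includes the limit $T\to0$, so $p(0)\to0$.
\item[(iii)] \emph{Glass.} Suppose that $\beta_g<\infty$, that $X<\Lambda$ on $[\beta_0,\beta_g]$, and that $a_g$ is the only maximizer at $\beta_g$. Then at any $\beta>\beta_g$, including $T\to0$, the system is likely to be amorphous with depth arbitrarily close to $a_g$. Thus $p(0)\to1$, and the residual energy per particle is $\epsilon-\theta T_g$.
\end{itemize}
A deterministic selection of states on exponential time scales is familiar for a fixed number of wells \cite{Freidlin}. Here the number of wells grows exponentially, and the entropy takes part in the selection. The derivation has eight steps and uses functional inequalities, as in the theory of simulated annealing \cite{Holley}. Below, $c$ denotes a positive constant and $P$ a polynomial in $N$. All small parameters are fixed before $N\to\infty$.

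\emph{Step 1.} We begin with the connectivity. For a function $g$ on the basins, let
\[
\En(g)=\sum_{\rm edges}e^{-\beta W}[g(\sigma)-g(\sigma')]^2 ,
\]
and let $g_k$ be the average of $g$ on layer $k$. Put $w_0=e^{\beta Nu(m)}$, and let $\En_k$ be the part of $\En$ due to the edges between layers $k$ and $k+1$. On those edges $e^{-\beta W}\ge e^{\beta Nu(m_k)}$.

We use the Bernoulli--Laplace spectral gap \cite{Diaconis}. It states that the sum of $(g-g_k)^2$ over layer $k$ is at most $N^{-1}$ times the sum of $[g(\sigma)-g(\sigma')]^2$ over the unordered pairs in the layer that differ by an exchange of two entries. Each exchange consists of two edges through layer $k+1$, and each edge serves at most $N$ exchanges. Also, $g_{k+1}-g_k$ is the mean increment of $g$ over the edges between the two layers. Hence
\[
\sum_{\text{layer }k}w_0(g-g_k)^2\le2\En_k,\qquad
(g_{k+1}-g_k)^2\le(N+1)e^{N[F(m_k)-s]}\En_k .
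\]
Let $\bar g=g_{\lfloor N/2\rfloor}$. Layer $k$ has $w_0$-weight at most $e^{N[s-F(m_k)]}$. The profile $F$ does not increase on the way from layer $k$ to the central layer if $m_k\le m_*$, or on the way to the crystal if $m_k>m_*$. Adding the increments with the Cauchy--Schwarz inequality gives
\begin{equation}
\sum_{m\le m_*}w_0(g-\bar g)^2\le P\En(g),\qquad
\sum_{m>m_*}w_0[g-g(\one)]^2\le P\En(g),\qquad
[\bar g-g(\one)]^2\le Pe^{N(B-s)}\En(g). \label{poin}
\end{equation}

\emph{Step 2.} Let $\mu(\sigma)$ be the population of a basin and put $f=\mu/w$. The master equation becomes
\begin{equation}
\frac{df(\sigma)}{d\beta}=\frac{\rho e^{\theta N}}{w(\sigma)}\sum_{\sigma'}e^{-\beta W}[f(\sigma')-f(\sigma)]-Na(\sigma)f(\sigma), \label{master}
\end{equation}
where the sum runs over the neighbors of $\sigma$. Both terms are nonpositive at a maximum of $f$. Thus $M(\beta)=\max f$ never increases, whatever the initial state. For any set $S$ we have
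\begin{equation}
\mu(S)\le Mw(S),\qquad
\text{Prob(a jump into or out of $S$)}\le2\int\rho e^{\theta N}M\sum_{\partial S}e^{-\beta W}\,d\beta , \label{flux}
\end{equation}
where $\partial S$ is the set of edges leaving $S$. The second bound holds because its right side bounds the expected number of such jumps.

\emph{Step 3.} The key point is how fast $M$ decreases. Say that a level $b$ leads at $\beta'$ if $\beta'b-I(b)>-K_A$ and $\beta'b-I(b)\ge\beta'a-I(a)$ for all $a\le b$. We claim that in this case
\begin{equation}
M(\beta'')\le M(\beta')\,e^{-Nb(\beta''-\beta')+o(N)}\qquad\text{if }\beta''>\beta'\text{ and }\beta''b<\theta. \label{decay}
\end{equation}
We may assume $b>0$. Take a small $\eta>0$ and let $\beta\in[\beta'+\eta,\beta'']$. Let $S$ consist of the near funnel and the amorphous basins with $a\le b-\eta$. Let $D$ consist of the amorphous basins with $|a-b|<\eta'$, where $\eta'\le\eta/2$. Since $b$ leads, $\beta a-I(a)\le\beta b-I(b)-\eta^2$ for $a\le b-\eta$. For small enough $\eta'$, Eqs.~(\ref{count}) and (\ref{funnel}) then give
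\[
w(S)\le e^{-cN}|D|\,e^{\beta N(b-\eta')},\qquad w(\text{far})\le e^{-cN}w(\one).
\]
We have $w\le e^{\beta Nb}w_0$ on $S$, and $w_0=1$ on $D$. So Eq.~(\ref{poin}) yields
\[
\sum_Swg^2\le2Pe^{\beta Nb}\En+2w(S)\bar g^2,\qquad
|D|\bar g^2\le2P\En+2\sum_Dg^2,\qquad
\sum_{\rm far}wg^2\le2P\En+2w(\text{far})g(\one)^2 .
\]
Combining these bounds,
\begin{equation}
\sum_{S\cup\rm far}wg^2\le8Pe^{\beta Nb}\En(g)+4e^{-cN}\sum_{D\cup\{\one\}}wg^2. \label{key}
\end{equation}

Now put $g=f^{N/2}$ and $Y=\sum wf^N=\sum wg^2$. For $x,y\ge0$ and $N\ge2$, the Cauchy--Schwarz inequality gives $N(x-y)(x^{N-1}-y^{N-1})\ge2(x^{N/2}-y^{N/2})^2$. From Eq.~(\ref{master}) and $dw/d\beta=Naw$ we get
\[
\frac{dY}{d\beta}+N(N-1)(b-\eta)Y\le-2\rho e^{\theta N}\En(g)+N(N-1)\sum_\sigma(b-\eta-a)wg^2 .
\]
The factor $b-\eta-a$ is at most $b$, and it is positive only in $S$ and in the far funnel. On $D\cup\{\one\}$ it is at most $-\eta/2$. By Eq.~(\ref{key}) and $\beta''b<\theta$, the right side is nonpositive for large $N$. Since $M^N\le Y\le ZM^N$ and $Z=e^{O(N)}$, integrating and then letting $\eta\to0$ proves Eq.~(\ref{decay}).

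\emph{Step 4.} It follows that, on any bounded range of $\beta\le\beta_g$,
\begin{equation}
M(\beta)\le e^{-N[s+\Lambda(\beta)]+o(N)}. \label{track}
\end{equation}
At $\beta_0$ this is just $M=1/Z$. On a compact interval below $\beta_g$, every maximizer $b$ of $G$ leads, and it satisfies $\beta b\le\theta-c$ by upper semicontinuity. Divide the interval into steps of small length $\eta$, with maximizers $b_j$ at the division points $\beta_j$. By Eq.~(\ref{decay}), $-N^{-1}\ln M$ grows by at least $\eta b_j-o(1)$ in step $j$. On the other hand,
\[
\Lambda(\beta_{j+1})-\Lambda(\beta_j)\le G(\beta_{j+1},b_{j+1})-G(\beta_j,b_{j+1})\le\eta b_{j+1}.
\]
The sums of $\eta b_j$ and $\eta b_{j+1}$ differ by at most $\eta a_{\max}$, so $\eta\to0$ gives Eq.~(\ref{track}). The bound is uniform and extends to $\beta_g$, because $M$ is monotone and $\Lambda$ is continuous.

\emph{Step 5.} Next we show that levels which freeze before $\beta_g$ stay empty. Let $\beta_0\le\beta_1<\beta_g$ and $\beta_1\le\beta_2<\infty$. We claim that there is $h<\theta/\beta_1$ such that, for every small enough $\delta$, the system is likely to avoid during $[\beta_1,\beta_2]$ all $\delta$-valleys that contain a basin of depth at least $h$.

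Put $\beta(a)=\min\{\beta_1,\theta/a\}$. The function $\theta-I(a)-\Lambda(\beta(a))$ is upper semicontinuous. It is negative for $a\ge\theta/\beta_1$, since such a level is frozen at $\beta(a)<\beta_g$ and so is not a maximizer. Hence it is below $-c$ on $[h,a_{\max}]$ for some $h<\theta/\beta_1$.

Split this range into short closed intervals $J$ and put $\beta_J=\beta(\max J)$. The valleys whose deepest basin lies in $J$ contain at most $Ln(J)$ basins, each of weight at most $e^{\theta N}$ at $\beta_J$. By Eqs.~(\ref{flux}) and (\ref{track}), the probability of being in them at $\beta_J$, or of entering them between $\beta_J$ and $\beta_2$, is at most
\[
\exp\{N[\theta-\min\nolimits_JI-\Lambda(\beta_J)+\beta_2\delta]+o(N)\}.
\]
This vanishes if the intervals and $\delta$ are small, which proves the claim.

\emph{Step 6.} Suppose now that $X<\Lambda$ on $[\beta_0,\beta_1]$, where $\beta_1\le\beta_g$. By Eq.~(\ref{track}), continuity and the monotonicity of $M$, there is $\eta_0>0$ such that
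\[
M\le e^{-N(s+X+c)}\quad\text{and}\quad M\le e^{-Ns+o(N)}\qquad\text{on }[\beta_0,\beta_1+\eta_0].
\]
Divide this interval into steps of small length $\eta$. In the step that starts at $\beta_j$, keep the cut between near and far fixed at $m_*(\beta_j)$. The near funnel weighs at most $Ne^{N(s-K_A+\eta\epsilon)}$ during the step, so its population is negligible.

If $X(\beta_j)=\beta_j\epsilon-s$, the first bound in Eq.~(\ref{flux}) shows that the populations of the far funnel and the crystal are also negligible. Otherwise $X(\beta_j)=\theta-B(\beta_j)$. By Eq.~(\ref{saddle}), the sum of $e^{-\beta W}$ over the edges of the cut is at most $e^{N[s-B(\beta_j)+\eta\epsilon]+o(N)}$. The second bound in Eq.~(\ref{flux}) then shows that the cut is likely not to be crossed.

The initial state is likely to be amorphous. By induction over the steps, so is the state at any $\beta\le\beta_1+\eta_0$.

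This proves (i). Indeed, Step 5 excludes the frozen levels, and by Eqs.~(\ref{flux}) and (\ref{track}) a closed set $J$ of mobile levels has population at most $\exp\{N[\max_JG-\Lambda]+o(N)\}$.

\emph{Step 7.} To prove (ii), take $h$ from Step 5. Choose $\eta$ so small that $\beta h<\theta$ and $B+\Lambda<\theta$ on $[\beta_1,\beta_1+\eta]$. During this interval, remove the system as soon as it is in the crystal or in an amorphous basin of depth at least $h$. The surviving $f$ vanishes on those basins and obeys Eq.~(\ref{master}) elsewhere. Thus $Y=\sum wf^2$ satisfies $dY/d\beta\le-2\rho e^{\theta N}\En(f)$.

The surviving basins with $m\le m_*$ have $w\le e^{\beta Nh}w_0$ and total weight at most $e^{N(s+\Lambda)+o(N)}$. The three bounds in Eq.~(\ref{poin}), with $f(\one)=0$, give
\[
Y\le e^{N\max\{\beta h,\,B+\Lambda\}+o(N)}\En(f)\le e^{N(\theta-c)}\En(f).
\]
Hence the survival probability, which is at most $(ZY)^{1/2}$, vanishes faster than exponentially. By Step 5 the system is likely to be removed at the crystal.

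It remains to see that the crystal is kept. Restart the original dynamics from $\one$ at any $\beta_j\ge\beta_1$, so that $M\le e^{-\beta_jN\epsilon}$. Consider a short step up to $\beta_{j+1}$. Apply the first bound in Eq.~(\ref{flux}) to the funnel and to the depths $a\le\theta/\beta_{j+1}$, and the second to the valleys that contain deeper basins. The probability of being outside the crystal at a given moment of the step is then at most
\[
\exp\{N[\max\{s+\Lambda(\beta_{j+1})+\beta_{j+1}\delta,\ \beta_{j+1}u(1)\}-\beta_j\epsilon]+o(N)\}.
\]
This vanishes for short steps and small $\delta$, since $\beta\epsilon-s-\Lambda(\beta)$ is positive at $\beta_1$ and increasing. After finitely many steps we have $\beta[\epsilon-u(1)]>\theta+1$. From then on, the total probability of leaving $\one$ is at most $N\int\rho\,e^{N\theta-\beta N[\epsilon-u(1)]}d\beta\to0$. This proves (ii).

\emph{Step 8.} To prove (iii), we first show that the system cannot keep moving to shallower levels that are still mobile. For $b<a_g$ let $\Psi(b)=\max_{a\le b}[\beta_ga-I(a)]$. By the uniqueness of the maximizer, $\Psi(b)<\Lambda(\beta_g)$. For $\beta\ge\beta_g$, the amorphous basins with $a\le b$ have population at most
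\begin{equation}
M(\beta)\exp\{N[s+\Psi(b)+(\beta-\beta_g)b]+o(N)\}. \label{shallow}
\end{equation}
We claim that this vanishes at $\beta_2=\theta/b+\eta$, for suitable $b$ arbitrarily close to $a_g$ and small $\eta>0$.

If $\sup_{b<a_g}\Psi(b)<\Lambda(\beta_g)$, it is enough to use $M(\beta_2)\le M(\beta_g)$ and Eq.~(\ref{track}). Otherwise the levels that attain $\Psi(b)$ tend to $a_g$ as $b\to a_g$, by semicontinuity and uniqueness. Choose $b$ to be one of them. It leads at $\beta_g$, so Eq.~(\ref{decay}) applies up to $\theta/b-\eta$. At $\beta_2$ the exponent of Eq.~(\ref{shallow}) is then at most $\Psi(b)-\Lambda(\beta_g)+2\eta b$, which is negative for small $\eta$.

Together with Step 6, this shows that at $\beta_2$ the system is likely to be in an amorphous basin deeper than $b$, with $\beta_2b>\theta$. Given $\gamma>0$, its $\delta$-valley $\mathcal V$ is also likely to contain no basin deeper than $a_g+\gamma$, for small $\delta$. This is trivial if $a_g+\gamma>a_{\max}$, and otherwise follows from Step 5 with $\beta_1=\theta/(a_g+\gamma)$.

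Choose $b'$ with $\theta/\beta_2<b'<b$, and take $\delta<b'-\theta/\beta_2$. Since $|\mathcal V|\le L$, some subinterval of $(b',b)$ of length $\Delta=(b-b')/(L+1)$ contains no depth of $\mathcal V$. Let $\mathcal V'$ be the part of $\mathcal V$ deeper than this gap. Continue from $\beta_2$ in steps $\beta_{j+1}=(1+\eta')\beta_j$.

If a step starts in $\mathcal V'$ at depth $a$, then $M\le e^{-\beta_jNa}$ during the step. By Eq.~(\ref{flux}), the probabilities of leaving $\mathcal V$, and of being in $\mathcal V\setminus\mathcal V'$ at a given moment, are respectively at most
\[
{\rm const}\times\beta_jNL\,e^{N(\theta+\beta_{j+1}\delta-\beta_jb')}\qquad\text{and}\qquad Le^{N[\beta_{j+1}(a-\Delta)-\beta_ja]}.
\]
For small $\eta'$ both are below ${\rm const}\times\beta_jNe^{-c\beta_jN}$, whose sum over all $j$ vanishes as $N\to\infty$. So at any later time the depth is likely to lie between $b'$ and $a_g+\gamma$. Both limits can be taken arbitrarily close to $a_g$, and $\beta_2$ arbitrarily close to $\beta_g$. This proves (iii).

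We can now obtain the minimal speed. Suppose that the liquid has no transition of its own, meaning that $\beta a-I(a)$ has a unique maximizer $d(\beta)$, not identically zero. This includes every strictly convex $I$. Then $d$ is continuous and nondecreasing, and $\Lambda=\lambda$ as long as $\beta d(\beta)\le\theta$. The glass transition temperature is therefore fixed by
\begin{equation}
\beta_g\,d(\beta_g)=\theta=N^{-1}\ln(\Gamma_0/R), \label{tg}
\end{equation}
which is the freezing criterion familiar from trap models \cite{Dyre}. For $\beta\le\beta_g$, the condition $X>\Lambda$ reads $\beta>\beta_c$ and $\theta>B+\lambda$. Statements (ii) and (iii) thus give a sharp threshold,
\begin{equation}
R_c=\Gamma_0e^{-N\theta_c+o(N)},\qquad
\theta_c=\min_{\beta\ge\beta_c}\ \max\{B(\beta)+\lambda(\beta),\ \beta d(\beta)\}. \label{rc}
\end{equation}
For $\theta>\theta_c$ the system crystallizes. For $\theta<\theta_c$ it becomes a glass, whose energy per particle follows $-d(\beta)$ down to $T_g$ and is constant afterwards.

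The two entries in Eq.~(\ref{rc}) are the exponents of the nucleation time and of the relaxation time of the liquid. They are equal where $B=I(d)$, which is the limit of metastability anticipated by Kauzmann \cite{Kauzmann}. Equations (\ref{tg}) and (\ref{rc}) also show that the glasses obtained by these protocols have $\beta_gd(\beta_g)\le\theta_c$, which bounds their energy from below.

As an example, take the funnel
\begin{equation}
u(m)=(\epsilon/s)[K(m)-K_A],\qquad m\ge m_A, \label{example}
\end{equation}
for which $B=K_A$ whenever $\beta\ge s/\epsilon$. With a single level of depth $V/N$, Eq.~(\ref{rc}) gives $N\theta_c=NK_A+V/T_c$. For $K_A\to0$ this is the Arrhenius factor in Eq.~(\ref{two}).

Take instead the Gaussian complexity of the random energy model, $I=s(a/a_{\max})^2$. Its Kauzmann temperature is $T_K=a_{\max}/2s$, which lies below $T_c$ because $\epsilon>a_{\max}$. Above $T_K$ one has $\lambda=s(T_K/T)^2$ and $\beta d=2\lambda$, so that
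\begin{equation}
T_g=T_K\sqrt{2s/\theta},\qquad
\theta_c=s\,(T_K/T_c)^2+\max\{K_A,\ s\,(T_K/T_c)^2\}. \label{gauss}
\end{equation}
The minimal speed falls as $T_K/T_c$ grows, in line with Turnbull's criterion based on the reduced glass temperature \cite{Turnbull}.

Equation (\ref{rc}) differs from the nose rule. To see this, take $W=U$, start from the uniform distribution on the amorphous basins, and hold $\beta$ fixed. The mean time spent in $\sigma$ before reaching the crystal is $w(\sigma)\phi(\sigma)/\Gamma_0$. Here $\phi$ is the electric potential in the network of conductances $e^{-\beta U}$, with a unit current injected according to the initial distribution and with $\one$ grounded.

By symmetry, $\phi$ depends only on the layer. The current from layer $k$ to layer $k+1$ is at most one, and at most $Pe^{-NK(m_k)}$ for $m_k<0$. The conductance between the two layers is at least $e^{N[s-F(m_k)]}/(N+1)$. Hence $\phi\le Pe^{N(B-s)}$ everywhere, and $\phi\le Pe^{N[F(m)-s]}$ in the far funnel. Summing over the basins, the mean crystallization time is at most $\Gamma_0^{-1}e^{N(B+\lambda)+o(N)}$. Starting instead from the liquid at $T_0$ multiplies this bound by at most $e^{N\beta_0a_{\max}}$.

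For high $T_0$, the nose rule therefore overestimates $R_c$ by a factor exponential in $N$ whenever $\min_{\beta\ge\beta_c}(B+\lambda)<\theta_c$. In Eq.~(\ref{gauss}) this happens for $K_A<s(T_K/T_c)^2$. The nose rule is known to err because the sample spends little time near the nose \cite{Weinberg}. The present error has a different origin: a quenched liquid reaches the crystal before it finds the deep basins into which a slowly cooled liquid sinks.

If the liquid has a transition of its own, a single critical speed need not exist. Take Eq.~(\ref{example}) with $\epsilon=6$ and $K_A=s/5$, and two amorphous levels, $I(1)=0$ and $I(5)=s/2$.

For $\theta<5s/8$ the deep level freezes before it can dominate. Then $\beta_g=\theta$, and $\Lambda=\beta$ up to $\beta_g$. The crystal wins if $s/5<\beta<\theta-s/5$ for some $\beta$. For $\theta>5s/8$ the deep level takes over at $\beta=s/8$ and freezes at $\beta_g=\theta/5$. The crystal now wins only if $\beta_g>s/2$. Statements (ii) and (iii) give the following final states,
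\begin{equation}
\begin{array}{c|cccc}
\theta/s&\ (0,\frac25)\ &\ (\frac25,\frac58)\ &\ (\frac58,\frac52)\ &\ (\frac52,\infty)\ \\[2pt]\hline
\text{state}&\ \text{glass},\ a=1\ &\ \text{crystal}\ &\ \text{glass},\ a=5\ &\ \text{crystal}
\end{array}
\end{equation}
A melt that crystallizes at one speed can thus vitrify at an exponentially lower one.

In conclusion, we have solved the competition between crystallization and glass formation for a landscape with local moves and an arbitrary distribution of metastable states. The outcome is decided by the capped exponents of Eq.~(\ref{cap}), and it is the same for all the admissible saddle energies and cooling protocols. The solution gives exponents but not prefactors, it assumes a smooth funnel, and it leaves out exact ties between phases. The model is of mean field type, so in a real material $N$ should be read as the size of a rearranging region. A comparison with the rigidity trends of Ref.~\cite{Phillips} would need $I(a)$ and $B(\beta)$ as functions of composition, which we have not derived.

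\end{document}
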